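\documentclass[12pt]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\theoremstyle{definition}
\newtheorem{Def}{Definition}
\theoremstyle{remark}
\newtheorem{Rem}{Remark}

\newcommand{\bd}{\partial}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\DeclareMathOperator{\vcd}{vcd}

\begin{document}

\title{Walls and boundaries of hyperbolic Coxeter groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Delzant and Papasoglu found hyperbolic groups that do not split,
although a Cantor set separates their boundary, and this boundary has
dimension as large as one likes. We give a short proof of their
theorem. The examples are Coxeter groups with labels $2$ and $8$, and
the Cantor set is the boundary of a wall.
\end{abstract}

\maketitle

\section{Introduction}

A group \emph{splits} if it is a nontrivial amalgamated product or an
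HNN extension. A splitting gives a way of cutting the Cayley graph
into large pieces, but such a cut need not come from a splitting.
Take for instance the group generated by the reflections in the sides
of a compact hyperbolic triangle with angles $\pi/p,\pi/q,\pi/r$. Each
mirror cuts the plane in two, and its endpoints separate the circle at
infinity. Yet any two generators span a finite group, and by an
observation of Serre \cite{Se} this rules out every splitting.

For very small cuts there are few exceptions. By Stallings' theorem
\cite{St}, a finitely generated group with more than one end splits
over a finite subgroup. Bowditch \cite{Bo} proved that a one-ended
hyperbolic group with a local cut point in its boundary splits over a
two-ended subgroup, unless it is a triangle group. A recent extension
to cuts of subexponential growth is given in \cite{BGT}. Delzant and
Papasoglu \cite{DP} showed that this fails for Cantor sets: for each
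$n$ there is a one-ended hyperbolic group that does not split, and
whose boundary has dimension at least $n$ and is separated by a Cantor
set. They start from two lattices with property (T), pass to a small
cancellation quotient of the free product, and extend Wise's
construction of walls \cite{Wi} to this quotient. Such walls were
studied further by Martin and Steenbock \cite{MS}.

Our aim is to prove the theorem of Delzant and Papasoglu by carrying
the triangle example to high dimension (Theorem \ref{main}). We take a
hyperbolic right-angled Coxeter group $W$ of large dimension, replace
each generator by two commuting copies, and change every label
$\infty$ to $8$. The new group does not split, since its labels are
finite. It still contains $W$, because of the doubling. One more
generator provides a wall which is a tree. The argument, given in
Sections 3 and 4, uses no van Kampen diagrams, no isoperimetric or
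quasi-geodesic estimates, no lattices and no property (T). Our groups
have torsion, whereas the construction in \cite{DP} starts from
torsion-free groups; the statement of the theorem places no condition
on torsion.

The ingredients are known, and our contribution is the way they are
combined. The groups $W$ are due to Januszkiewicz and
\'Swi\k{a}tkowski \cite{JS}. They supply only the dimension, as they
map onto the infinite dihedral group and so they all split. Their
existence has an elementary proof, due to Osajda \cite{Os} and
independently to Haglund, which we recall in Section 2. The embedding
of $W$ is a case of the folding of Coxeter diagrams, studied by
Steinberg, H\'ee, Lusztig and M\"uhlherr (see \cite{GI}); we check it
directly. The idea of cutting the boundary along a convex or
quasi-convex tree is already in \cite{DP}.

\section{Preliminaries}

A \emph{Coxeter system} $(W,S)$ consists of a finite set $S$ and a group
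$$W=\langle S\mid s^2,\ (st)^{m_{st}}\ \ (s\ne t)\rangle ,$$
with \emph{labels} $m_{st}=m_{ts}\in\{2,3,\dots,\infty\}$, where
$\infty$ means no relation. It is \emph{right-angled} if all labels
are $2$ or $\infty$. The order of $st$ is $m_{st}$, and each
$T\subset S$ generates a Coxeter group $W_T$ with the same labels.
Being finitely generated and linear, $W$ is residually finite and
virtually torsion-free. We write $\vcd W$ for the cohomological
dimension of a torsion-free subgroup of finite index. This number does
not increase on passing to subgroups. We use four standard facts.

\begin{enumerate}
\item[(A)] (Tits, see \cite[Theorem 3.4.2]{Da}.) A \emph{braid move}
replaces a subword $sts\cdots$ of length $m_{st}<\infty$ by the word
$tst\cdots$ of the same length. A word in $S$ is geodesic if no
sequence of braid moves produces from it a word with a subword $ss$.

\item[(B)] (Moussong \cite{Mo}, see \cite[Corollary 12.6.3]{Da}.) $W$
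is hyperbolic unless some $W_T$ with $|T|\ge3$ is irreducible affine,
or two disjoint subsets of $S$ generate infinite subgroups that
commute with each other. In an irreducible affine group with $|T|\ge3$
the labels lie in $\{2,3,4,6\}$ and are not all $2$.

\item[(C)] (Davis, Moussong, see \cite[Chapters 5, 7, 12]{Da}.) $W$
acts properly and cocompactly by cellular isometries on a $CAT(0)$
complex $\Sigma$, the \emph{Davis complex}. Its vertex set is $W$, and
its cells correspond to the cosets $gW_T$ with $W_T$ finite. The cell
of $gW_T$ is a Euclidean polytope of dimension $|T|$ with vertex set
$gW_T$, on which $gW_Tg^{-1}$ acts as a reflection group. It is a
regular $2m_{st}$-gon with unit sides if $T=\{s,t\}$, and a cube if
$W$ is right-angled. The fixed set of $s\in S$ is the \emph{wall} of
$s$. It is closed and convex, and its complement has two components,
which $s$ exchanges.

\item[(D)] (Bestvina and Mess \cite[Corollary 1.4]{BM}.) A virtually
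torsion-free infinite hyperbolic group $G$ satisfies
$\dim\bd G=\vcd G-1$.
\end{enumerate}

\begin{Def}
A \emph{square} in $(W,S)$ consists of generators $a,b,c,d$ such that
$ab\ne ba$ and $cd\ne dc$, while $a$ and $b$ both commute with $c$ and
$d$.
\end{Def}

The four generators of a square are necessarily distinct.

\begin{Thm}[\cite{JS}, \cite{Os}]\label{big}
There are right-angled Coxeter systems without squares whose $\vcd$ is
arbitrarily large.
\end{Thm}

What follows is a condensed form of Osajda's argument. The rest of the
paper uses only the statement, so it may be skipped.

\begin{proof}
Let $(W,S)$ be right-angled. A \emph{clique} is a set $T\subset S$ of
commuting generators, possibly empty, and the product $x_T$ of its
members is a \emph{clique element}. The nonempty cliques form a flag
complex $L$. Every finite flag complex arises in this way, and $(W,S)$
has no square exactly when every $4$-cycle of $L$ has a diagonal. Call
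such a flag complex \emph{good}. Suppose that $L$ is good and
$\tilde H_k(L;\Q)\ne0$. We show that $\vcd W\ge k+1$, and we find a
finite good complex $L'$ with $H_{k+1}(L';\Q)\ne0$. The theorem
follows by induction, starting from two points.

Let $X$ be the simplicial complex whose simplices are the sets of
vertices lying in a common cube of $\Sigma$. Thus $g\ne h$ are
adjacent when $g^{-1}h$ is a clique element. The cover of $\Sigma$ by
cubes and the cover of $X$ by the corresponding simplices have the
same nerve, so $X$ is contractible.

We claim that $X$ is good. For non-commuting $a,b\in S$, let
$\rho_{ab}\colon W\to\langle a,b\rangle=\Z/2*\Z/2$ kill the other
generators. It sends clique elements into $\{1,a,b\}$. If $T,U$ are
cliques and $T\cup U$ is not, there are non-commuting $a\in T$ and
$b\in U$, and $\rho_{ab}(x_Tx_U)=ab$. Hence $x_Tx_U$ is a clique
element if and only if $T\cup U$ is a clique. So if
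$1,x_{T_1},\dots,x_{T_r}$ are pairwise adjacent, then $\bigcup T_i$ is
a clique and these vertices lie in a cube. Thus $X$ is flag. A
$4$-cycle without diagonals would give a relation
$x_{T_1}x_{T_2}x_{T_3}x_{T_4}=1$ and non-commuting pairs $a\in T_1$,
$b\in T_2$ and $c\in T_2$, $d\in T_3$. Applying $\rho_{ab}$ to the
relation gives $b\in T_3$, $a\in T_4$, and applying $\rho_{cd}$ gives
$d\in T_4$, $c\in T_1$. Then $a,b,c,d$ is a square, a contradiction.

Let $\epsilon\colon W\to\{\pm1\}$ send all generators to $-1$. Choose a
torsion-free normal subgroup $H\subset\ker\epsilon$ of finite index in
$W$ that contains no nontrivial product of four clique elements.
Distinct vertices in an $H$-orbit are at distance at least $5$ in the
$1$-skeleton of $X$. So $L'=H\backslash X$ is a finite simplicial
complex covered by $X$, and its cycles of length $3$ and $4$ lift to
cycles. Therefore $L'$ is good, and it is a $K(H,1)$.

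It remains to prove $H_{k+1}(H;\Q)\ne0$, for which we use
$H\backslash\Sigma$. Order $S$. For a clique $T=\{t_1<\dots<t_r\}$ let
$P_T$ be the image of the cube $W_T$, oriented by this order. Then
$t_iP_T=-P_T$ and
$\bd P_T=\sum_i(-1)^{i}(1-t_i)P_{T\setminus t_i}$. So the chains
$c_T=\sum_{g\in W/H}\epsilon(g)\,gP_T$ are nonzero and satisfy
$$\bd c_T=2\sum_i(-1)^i c_{T\setminus t_i}.$$
They form a basis of the direct summand of
$C_*(H\backslash\Sigma;\Q)$ on which $W/H$ acts by $\epsilon$. Up to
rescaling, this summand is the augmented chain complex of $L$ with
degrees raised by one. Hence $\tilde H_k(L;\Q)$ embeds in
$H_{k+1}(H;\Q)$.
\end{proof}

\section{Walls in Coxeter groups}

In this section we show that a single generator with large even labels
is enough to cut the boundary along a Cantor set.

\begin{Lem}\label{wall}
Let $(G,S)$ be a Coxeter system with $|S|\ge4$, and let $z\in S$
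satisfy $m_{zs}=8$ for all $s\ne z$. If $G$ is hyperbolic and
$\dim\bd G\ge1$, then there is a Cantor set $C\subset\bd G$ such that
$\bd G\setminus C$ is disconnected.
\end{Lem}

\begin{proof}
Let $M\subset\Sigma$ be the wall of $z$. We first show that it is a
tree. Suppose that $M$ meets the interior of the cell of $gG_T$. Then
$z$ preserves this cell, so $g^{-1}zg\in G_T$. Since $8$ is even,
there is a homomorphism $G\to\Z/2$ that kills every generator except
$z$, and it shows that $z\in T$. Any three generators including $z$
span a triangle group with labels $(8,8,m)$, which is infinite. So the
cell is either an edge $\{g,gz\}$ or a $16$-gon $g\langle z,s\rangle$.
On this cell $z$ acts as a reflection fixing no vertex. Its fixed set
there is the midpoint of the edge, or a segment joining the midpoints
of two opposite sides of the polygon.

Thus $M$ is a graph, whose vertices are the midpoints of the edges
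flipped by $z$. A flipped edge $\{g,gz\}$ lies in one polygon
$g\langle z,s\rangle$ for each $s\ne z$, and $z$ preserves all of
them. So every vertex of $M$ has valency $|S|-1\ge3$. As $M$ is
nonempty and convex, it is a regular tree.

Fix $o\in M$. We identify $\bd G$ with the space of geodesic rays of
$\Sigma$ issuing from $o$, with the topology of uniform convergence on
compact sets \cite[III.H.3]{BH}. The rays contained in $M$ form a
Cantor set $C$. Let $\Sigma_+,\Sigma_-$ be the components of
$\Sigma\setminus M$, and let $U_\pm$ be the set of rays that meet
$\Sigma_\pm$. These sets are open and their union is
$\bd G\setminus C$. They are disjoint, since by convexity a ray that
has left $M$ never returns to it. They are not both empty, because
$\dim\bd G>0=\dim C$. Since $z$ exchanges them, both are nonempty.
\end{proof}

\section{The example}

\begin{Thm}\label{main}
For every $n>0$ there exists a hyperbolic Coxeter group $G$ with one
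end and with the following properties:
\begin{itemize}
\item its boundary has dimension at least $n$;
\item some Cantor set separates its boundary;
\item it has property FA, so it admits no splitting.
\end{itemize}
\end{Thm}

\begin{proof}
By Theorem \ref{big} there is a right-angled Coxeter system $(W,V)$
without squares such that $\vcd W\ge n+1$. Take two copies $v',v''$ of
each $v\in V$, and let $S$ consist of all these copies and one more
letter $z$. For $s\in\{v',v''\}$ write $\bar s=v$. We define $(G,S)$
by setting, for distinct $s,t\in S$,
$$m_{st}=\begin{cases}
2&\text{if $s,t\ne z$ and $\bar s,\bar t$ commute in $W$,}\\
8&\text{otherwise.}
\end{cases}$$
In particular $v'$ commutes with $v''$.

\smallskip
\emph{$G$ is hyperbolic.} We apply (B). The labels $2$ and $8$ allow
no irreducible affine subgroup $G_T$ with $|T|\ge3$. Suppose that
disjoint subsets $T_1,T_2\subset S$ generate infinite commuting
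subgroups. Then there are non-commuting pairs $a,b\in T_1$ and
$c,d\in T_2$. None of the four is $z$, which commutes with no other
generator. So $\bar a,\bar b,\bar c,\bar d$ is a square in $(W,V)$, a
contradiction.

\smallskip
\emph{The dimension of $\bd G$ is at least $n$.} The rule
$v\mapsto v'v''$ respects the relations of $W$, so it defines a
homomorphism $W\to G$. We show that it is injective. Let
$v_1\cdots v_r$ be a nonempty geodesic word in $V$. Between two
occurrences of a letter $v$ there is a letter not commuting with $v$,
for otherwise they would cancel. Hence the word
$v_1'v_1''\cdots v_r'v_r''$ has the following property:
\begin{itemize}
\item[$(*)$] between any two occurrences of a letter $s$ there are at
least two letters that do not commute with $s$.
\end{itemize}
A word with property $(*)$ has no subword $ss$ or $sts$. So the only
braid moves that apply to it exchange two distinct commuting letters.
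These moves preserve $(*)$, since they keep the relative order of any
two letters that are equal or do not commute. By (A) the word
$v_1'v_1''\cdots v_r'v_r''$ is geodesic, so it is nontrivial in $G$.
Thus $W$ embeds in $G$, and (D) gives
$$\dim\bd G=\vcd G-1\ge\vcd W-1\ge n.$$

\smallskip
\emph{A Cantor set separates $\bd G$.} Since $W$ is infinite, we have
$|V|\ge2$ and $|S|\ge5$. So Lemma \ref{wall} applies.

\smallskip
\emph{$G$ does not split and has one end.} This is Serre's argument
\cite[I.6.5]{Se}. Let $G$ act on a tree without inversions. Any two
generators span a finite group, so their fixed subtrees meet. Finitely
many subtrees that meet pairwise have a common vertex, and $G$ fixes
this vertex. So $G$ has property FA and does not split. As $G$ is
infinite, it has one end by Stallings' theorem.
\end{proof}

\begin{Rem}
The statement on asymptotic dimension at the end of \cite{DP} holds
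for these groups too. By \cite{BL} we have
$\operatorname{asdim}G=\dim\bd G+1>n$. The wall $M$ is an
isometrically embedded tree, of asymptotic dimension $1$, and it
separates $\Sigma$ coarsely. Indeed, along a ray in $U_+$ or $U_-$ the
distance to $M$ is a convex function that starts at $0$ and is not
constant, so it is unbounded.
\end{Rem}

\end{document}
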